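\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GT}{\widehat{GT}}
\allowdisplaybreaks

\begin{document}
\title{\bf On the exact almost sure rate for estimating the missing mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As a sample from an unknown discrete distribution grows, how closely can one track the probability that the next observation is of a new type? Ayed, Battiston, Camerlenghi and Favaro showed that, under regularly varying tails and multiplicative loss, the Good-Turing estimator has the best rate in probability up to a slowly varying factor. We determine the best rate with its exact constant, both in probability and almost surely, and without assuming regular variation. Under a Lyapunov condition, the relative error of the Good-Turing estimator obeys a law of the iterated logarithm. Within a prescribed tail class, any other estimator can improve on this law, or on the normal limit, only on a meagre set of distributions. The lower bounds require only that the expected number of singletons grows faster than $\log\log n$. This threshold is sharp: an integral test for strong consistency shows that at order $\log\log n$ no strongly consistent estimator exists.
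\end{abstract}

\section{Introduction}

As a sample from an unknown discrete distribution grows, how closely can one track the probability that the next observation is of a new type? Let $X_1,X_2,\ldots$ be independent draws from $P=\sum_jp_j\delta_{\theta_j}$. The probability in question is the missing mass
\[
M_n=\sum_jp_j\mathbf 1(\theta_j\notin\{X_1,\ldots,X_n\}).
\]
If $K_{n,r}$ types appear exactly $r$ times among the first $n$ draws, the Good-Turing estimator (Good \cite{Good}) is $\GT_n=K_{n,1}/n$. Since $M_n$ tends to zero, we assess an estimator $\hat M_n$ by the multiplicative loss
\[
L(\hat M_n,M_n)=|\hat M_n/M_n-1|.
\]

Mossel and Ohannessian \cite{MO} proved that no estimator is consistent under this loss for all $P$. Ohannessian and Dahleh \cite{OD} proved that $\GT_n$ is strongly consistent when $P$ is regularly varying, that is, when
\begin{equation}\label{rv}
\#\{j:p_j\ge x\}\sim x^{-\alpha}\ell(1/x),\qquad x\downarrow0,
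\end{equation}
with $\alpha\in(0,1)$ and $\ell$ slowly varying; see also Ben-Hamou et al.\ \cite{BBO}. Under \eqref{rv}, Ayed et al.\ \cite{ABCF} showed that the loss of $\GT_n$ is $O_P((n^\alpha\ell(n))^{-1/2})$. Their Theorem 2.2 states that for any estimator there is a power law at which the rate in probability is no faster than $n^{-\alpha/2}$, and they asked whether the gap due to $\ell$ can be closed.

Later optimality results concern the worst case at each $n$. Favaro and Naulet \cite{FN} showed that uniform estimation under \eqref{rv} is impossible, and that $\GT_n$ has the minimax rate on certain second-order power-law classes. For squared error, Yi and You \cite{YY} showed that $\GT_n$ attains the minimax constant over all distributions. Earlier, Zhang \cite{Z} had shown that the singleton count is efficient in a Poisson mixture model. Normal limits for $\GT_n$ are due to Esty \cite{Esty}, Zhang and Zhang \cite{ZZ} and Grabchak and Zhang \cite{GZ}, and moderate deviations to Gao \cite{Gao}. Laws of the iterated logarithm for the counts of types were obtained, under regular variation, by Buraczewski et al.\ \cite{BIK} and Iksanov and Kotelnikova \cite{IK}. We know of no earlier result on the optimal almost sure rate for the missing mass.

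We strengthen Theorem 2.2 of \cite{ABCF} in four ways. Our lower bound contains $\ell$ and the exact constant. It covers every tail with $\E K_{n,1}/\log\log n\to\infty$. It holds at a generic fixed distribution with that tail. Most importantly, it has an almost sure counterpart, larger by a factor $\sqrt{2\log\log n}$, which $\GT_n$ attains exactly under a Lyapunov condition. As in \cite{ABCF}, we average over a prior, but the stable prior used there cannot give the constant: its posterior variance is too small by a factor $2-\alpha$. We use a Poisson process of atoms with a random amount of light atoms added at each scale. We also use later observations to check the estimates made at earlier times.

Section \ref{main} states the results, Section \ref{disc} discusses them, and Section \ref{proofs} proves them. Three auxiliary lemmas are in the Appendix. We use the following notation:
\begin{itemize}
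\item $\mathcal P$ is the set of distributions on $[0,1]$ that are discrete with infinitely many atoms, and $\|P-Q\|_1=\sum_\theta|P\{\theta\}-Q\{\theta\}|$;
\item an estimator is a sequence of measurable maps $\hat M_n:[0,1]^n\to[0,1]$;
\item $Z$ is a standard normal variable and $\kappa(t)=\log\log t$;
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\section{Main results}\label{main}

For $P\in\mathcal P$ and $t>0$ put
\[
\Phi_r(t)=\sum_je^{-tp_j}\frac{(tp_j)^r}{r!},\qquad V(t)=\Phi_1(t)+2\Phi_2(t),\qquad \sigma(t)=\frac{\sqrt{V(t)}}{\Phi_1(t)},
\]
adding a subscript $P$ when needed. One has $\Phi_r(n)-\E K_{n,r}\to0$ (Gnedin et al.\ \cite[Lemma 1]{GHP}). We define the \emph{tail class} of $P_0\in\mathcal P$ and its metric by
\[
\cC(P_0)=\{P\in\mathcal P:V_P(t)\sim V_{P_0}(t)\text{ as }t\to\infty\},\qquad
d(P,Q)=\|P-Q\|_1+\sup_{t>0}\Big|\log\frac{V_P(t)}{V_Q(t)}\Big|.
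\]
This is a complete metric space (Lemma \ref{top}). In the next theorem the estimator may depend on $P_0$.

\begin{theorem}\label{lower}
Let $P_0\in\mathcal P$ satisfy
\begin{equation}\label{A}
\Phi_1(t)/\log\log t\to\infty.\tag{A}
\end{equation}
For every estimator $\hat M_n$ there is a dense $G_\delta$ set of $P\in\cC(P_0)$ for which both of the following hold.
\begin{enumerate}
\item[(i)] Almost surely under $P$,
\[
\limsup_n\frac{L(\hat M_n,M_n)}{\sigma_P(n)\sqrt{2\log\log n}}\ge1.
\]
\item[(ii)] For every nondecreasing $\varphi:[0,\infty)\to[0,\infty)$,
\[
\limsup_n\E_P\,\varphi\big(L(\hat M_n,M_n)/\sigma_P(n)\big)\ge\E\varphi(|Z|).
\]
\end{enumerate}
\end{theorem}

An exceptional set is unavoidable, since an estimator designed for one given $P$ has zero loss there. The Good-Turing estimator attains the bound (i), and also (ii) for bounded $\varphi$, under a condition of Lyapunov type.

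\begin{theorem}\label{lil}
Let $P\in\mathcal P$ satisfy
\begin{equation}\label{B}
\frac{\Phi_1(t)+\Phi_3(t)}{V(t)^{3/2}}\sqrt{\log\log t}\to0.\tag{B}
\end{equation}
Then, almost surely,
\begin{equation}\label{eq:lil}
\limsup_n\frac{L(\GT_n,M_n)}{\sigma(n)\sqrt{2\log\log n}}=1.
\end{equation}
Moreover, $L(\GT_n,M_n)/\sigma(n)$ converges in law to $|Z|$.
\end{theorem}

The last assertion is essentially known \cite{ZZ,GZ} and is included for comparison with (ii). The next proposition describes the scope of \eqref{B}. We call $P$ \emph{doubling} if $\Phi_1(t)=O(\Phi_1(2t))$ as $t\to\infty$.

\begin{proposition}\label{cond}
\begin{enumerate}
\item[(i)] Condition \eqref{B} implies \eqref{A} and $\sigma(t)\sqrt{\log\log t}\to0$. If it holds at $P_0$, it holds throughout $\cC(P_0)$.
\item[(ii)] Condition \eqref{B} holds for every doubling $P$ satisfying \eqref{A}, and for every $P$ such that $V(t)/((\log t)^2\log\log t)\to\infty$.
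\item[(iii)] For each $\gamma<2$ there is a $P$ with $\Phi_1(t)\ge c(\log t)^\gamma$ for large $t$ at which the upper limit in \eqref{eq:lil} is almost surely infinite.
\end{enumerate}
\end{proposition}

\subsection{Exact rates under regularly varying $P$}

By Proposition 17 of \cite{GHP}, \eqref{rv} is equivalent to $\Phi_1(t)\sim\alpha\Gamma(1-\alpha)t^\alpha\ell(t)$, and it implies $V\sim(2-\alpha)\Phi_1$. Identity \eqref{ids} below shows that $V_P\sim V_{P_0}$ implies the same relation for $\Phi_1$. The distributions satisfying \eqref{rv} with given $\alpha$ and $\ell$ therefore form exactly one tail class, on which \eqref{B} holds. This gives the following answer to the question of \cite{ABCF}.

\begin{corollary}
Fix $\alpha\in(0,1)$ and $\ell$, and put $c_\alpha^2=(2-\alpha)/(\alpha\Gamma(1-\alpha))$. For every estimator there is a dense $G_\delta$ set of distributions satisfying \eqref{rv} at which
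\begin{gather*}
\limsup_n\sqrt{\frac{n^\alpha\ell(n)}{2\log\log n}}\;L(\hat M_n,M_n)\ge c_\alpha\quad\text{almost surely},\\
\limsup_nP^n\Big(\sqrt{n^\alpha\ell(n)}\,L(\hat M_n,M_n)>x\Big)\ge\PP(c_\alpha|Z|>x)\quad\text{for all }x>0.
\end{gather*}
For $\GT_n$, both are equalities at every distribution satisfying \eqref{rv}.
\end{corollary}

Taking $\ell$ constant and letting $x\downarrow0$ recovers Theorem 2.2 of \cite{ABCF}. Theorems \ref{lower} and \ref{lil} also cover the two boundary indices, by Propositions 18 and 19 of \cite{GHP}. For $\alpha=1$ one gets $\sigma(n)^{-2}\sim n\int_n^\infty\ell(u)u^{-1}du$. For $\alpha=0$, in the sense that $\Phi_1\sim\ell_0$ is slowly varying, one gets $\sigma(n)^2\sim2/\ell_0(n)$, and both theorems apply if $\ell_0(n)/\log\log n\to\infty$.

\subsection{A test for strong consistency}

For $\delta\in(0,1]$, let $\mathcal N_\delta(P_0)$ consist of the distributions with the same atoms as $P_0$ whose masses are within a factor $1+\delta$ of those of $P_0$.

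\begin{theorem}\label{test}
Let $P_0\in\mathcal P$ and $\delta\in(0,1]$. If some estimator satisfies $L(\hat M_n,M_n)\to0$ almost surely at every $P\in\mathcal N_\delta(P_0)$, then $P_0$ satisfies
\begin{equation}\label{I}
\int_1^\infty e^{-\epsilon\Phi_1(t)}\,\frac{dt}t<\infty\qquad\text{for every }\epsilon>0.
\end{equation}
Conversely, if $P_0$ is doubling and satisfies \eqref{I}, then $\GT_n$ is such an estimator.
\end{theorem}

Condition \eqref{I} fails whenever $\Phi_1(t)=O(\log\log t)$. For example, masses proportional to $\exp(-j/(\log j)^\beta)$, $j\ge2$, with $\beta>0$, have $\Phi_1(t)\asymp(\log\log t)^\beta$. Strongly consistent estimation near this distribution is possible if and only if $\beta>1$.

\section{Discussion}\label{disc}

On every tail class satisfying \eqref{B}, the Good-Turing estimator has the best possible constant, almost surely and in law, although it uses no knowledge of the class. These are statements about a fixed $P$ and an upper limit in $n$, so they are compatible with the impossibility of uniform estimation in \cite{FN}.

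Two questions remain. When \eqref{A} holds and \eqref{B} fails, the lower bounds are still valid, but a single large undiscovered atom may dominate the error, as in Proposition \ref{cond}(iii). We do not determine the optimal almost sure rate in that case. Likewise, for distributions that are not doubling we prove only the necessity of \eqref{I}.

\section{Proofs}\label{proofs}

Let $\nu=\sum_j\delta_{p_j}$, and put
\[
m(t)=\frac{\Phi_1(t)}t=\int xe^{-tx}\nu(dx),\qquad v(t)=\frac{V(t)}t=\int x(1+tx)e^{-tx}\nu(dx).
\]
Both functions decrease strictly from $1$ to $0$, and $\log m$ is convex. Differentiation gives
\begin{equation}\label{ids}
v'(t)=-6\Phi_3(t)/t^2,\qquad m(t)=t\int_t^\infty v(s)s^{-2}ds.
\end{equation}
Hence \eqref{A} is a property of the tail class, and $|\log(\sigma_P/\sigma_Q)|\le\frac32d(P,Q)$. Under \eqref{A} we have $v(t)\ge m(t)\ge1/t$ for large $t$, and
\begin{equation}\label{smooth}
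m(u)\sim m(t),\quad v(u)\sim v(t),\quad\sigma(u)\sim\sigma(t)\qquad\text{uniformly for }|u-t|\le t^{2/3}.
\end{equation}
Indeed, terms with $tp_j\le t^{1/4}$ change by a factor $1+o(1)$, and the others sum to $o(1/t)$.

We let the draws arrive at the times of an independent unit rate Poisson process $n(t)$, and write $\cF_t$ for the history up to time $t$. The counts $Y_j(t)$ of the different types are then independent Poisson processes with rates $p_j$. The same construction applies to any finite discrete measure in place of $P$. Put
\[
K(t)=K_{n(t),1},\qquad U(t)=tM_{n(t)},\qquad D(t)=K(t)-U(t).
\]
Both $K(t)$ and $U(t)$ have mean $\Phi_1(t)$; their centred versions are $\bar K(t)$ and $\bar U(t)$. Also,
\begin{equation}\label{depo}
\frac{\GT_{n(t)}}{M_{n(t)}}=\frac t{n(t)}\Big(1+\frac{D(t)}{U(t)}\Big).
\end{equation}
We use Bernstein's inequality in the following form. If $S$ is the sum of a function with values in $[0,b]$ over the points of a Poisson process, then
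\begin{equation}\label{bern}
\PP(|S-\E S|\ge u)\le2\exp\{-u^2/(2b(\E S+u))\}.
\end{equation}

The first lemma replaces regular variation: it finds many times at which $m$ decays moderately. Assume \eqref{A} and, for large $N$, put
\[
\kappa=\kappa(N),\qquad\zeta=\sup_{t\ge N}\sqrt{\kappa/\Phi_1(t)},\qquad B=\min\{\kappa,\log(1/\zeta)\},\qquad t_k=NB^k.
\]
As $N\to\infty$ we have $B\to\infty$ and $B^C\zeta\to0$ for every $C$. Also $\kappa(t)\sim\kappa$ uniformly on $[N,N^2]$. Call $k\ge1$ \emph{good} if $t_{k+1}\le N^2$ and $m(t_{k-1})\le B^8m(t_{k+1})$.

\begin{lemma}\label{good}
The number of good indices is at least $e^{(1-o(1))\kappa}$ and at most $e^\kappa$. If $k$ is good and $t=t_k$, then $m(31t/32)\le\sqrt B\,m(t)$. Consequently
\begin{equation}\label{mom}
\int(tx+(tx)^3)e^{-63tx/64}\nu(dx)\le C\sqrt B\,\Phi_1(t),\qquad V(t)\le C\sqrt B\,\Phi_1(t).
\end{equation}
\end{lemma}
\begin{proof}
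There are $\lfloor\log N/\log B\rfloor-1$ candidates. Over these, the sum of $\log(m(t_{k-1})/m(t_{k+1}))$ is at most $-2\log m(N^2)\le4\log N$. So at most $\log N/(2\log B)$ of them are not good, which gives the count. For good $k$, convexity gives $m(31t/32)\le m(t/2)^{1/16}m(t)^{15/16}\le\sqrt B\,m(t)$. Both left-hand sides in \eqref{mom} are at most $Ct\,m(31t/32)$.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

\emph{Step 1: reduction.} Write $L_n=L(\hat M_n,M_n)$. For an integer $n_0\ge3$ and a rational $\eta\in(0,1)$, consider the subsets of $\cC(P_0)$
\begin{gather}
\big\{P:\ P^\infty\big(L_n>(1-\eta)\sigma_P(n)\sqrt{2\kappa(n)}\text{ for some }n\ge n_0\big)>1-\eta\big\},\label{O1}\\
\big\{P:\ \E_P\varphi(L_n/\sigma_P(n))>\E\varphi(|Z|)-\eta\text{ for some }n\ge n_0\big\}.\label{O2}
\end{gather}
Here $\varphi$ ranges over finite sums $\sum_iq_i\mathbf 1_{(x_i,\infty)}$ with positive rational $q_i,x_i$. These countably many sets are open by Lemma \ref{top}. On their intersection (i) holds, and (ii) follows by approximating a general $\varphi-\varphi(0)$ from below. By Baire's theorem it suffices to show that each set is dense.

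Fix $P_1\in\cC(P_0)$. In the rest of this proof $\nu,m,v,\Phi_r,V$ and the good indices refer to $P_1$, and limits are as $N\to\infty$ unless stated otherwise.

\medskip\noindent\emph{Step 2: the prior.} Let $H$ be the part of $P_1$ formed by its atoms of mass greater than $N^{-1/2}$. Let $\theta_*$ be a largest atom and $p_*$ its mass. Let $\nu_0$ be the restriction of $\nu$ to $(0,N^{-1/2}]$, define $m_0,v_0$ from $\nu_0$, and put $\rho=m_0(0)\to0$. The contribution of $H$ to $m(t)$ or $v(t)$ is at most $(1+t/\sqrt N)e^{-t/\sqrt N}$. Thus $m_0\sim m$ and $v_0\sim v$ uniformly on $[N,\infty)$.

For good $k$ put
\[
\omega_k=-\frac{m_0'(t_{k+1})}{m_0(t_{k+1})},\qquad x_k=2\omega_k,\qquad\Xi_k=B\sqrt{\kappa\Phi_1(t_k)}.
\]
Convexity of $\log m_0$ gives
\begin{equation}\label{tangent}
t_kx_k\le\frac{2\log(2B^8)}{B-1}\to0,\qquad m_0(t)\ge m_0(t_{k+1})e^{-t\omega_k}\quad\text{for all }t\ge0.
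\end{equation}
Take independent $\xi_k$, uniform on $[0,\Xi_k]$. Given these, let $\mu$ be the discrete measure whose masses form a Poisson process with intensity
\[
\nu_\xi=\nu_0+\sum_{k\text{ good}}\frac{\xi_k}{t_kx_k}\,\delta_{x_k},
\]
placed at independent uniform locations in $[0,1]$. Write $|\mu|$ for its total mass. Let $P$ be $H+\mu$, with the mass at $\theta_*$ changed to $\max\{p_*+\rho-|\mu|,\,p_*/2\}$. This is a probability measure whenever $|\mu|\le p_*/2$. Let $\PP$ be the joint law of these objects and of the Poisson sample from $P$.

\medskip\noindent\emph{Step 3: with probability tending to one $P\in\cC(P_0)$, and $d(P,P_1)\to0$ in probability.} The numbers $b_k=\Xi_k/t_k=B\sqrt{\kappa m(t_k)/t_k}$ decrease by a factor at least $\sqrt B\ge2$ at each step. So for good $j$,
\[
\sum_{k\ge j}b_k\le2B\zeta\,m(t_j)\le4B^9\zeta\,m_0(t_{j+1}).
\]
Fix $t\ge0$ and group the good indices according to $i=\lfloor t\omega_k\rfloor$. Apply the last bound and \eqref{tangent} to the first index of each group. This gives
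\begin{equation}\label{dust}
\sum_kb_k(1+tx_k)e^{-tx_k}\le4B^9\zeta\,m_0(t)\sum_{i\ge0}(2i+3)e^{1-i}=o(m_0(t)),
\end{equation}
uniformly in $t\ge0$. For fixed $N$, the left side is also $o(m_0(t))$ as $t\to\infty$, by \eqref{tangent}. Taking $t=0$ shows that, uniformly in $\xi$,
\begin{equation}\label{mass}
\E(|\mu|\mid\xi)\to0,\qquad\operatorname{Var}(|\mu|\mid\xi)\le N^{-1/2}.
\end{equation}
Hence $P$ is a probability measure with probability tending to one, and $\|P-P_1\|_1\to0$ in probability.

Let $\tilde v$ be the function $v$ computed from the masses of $H+\mu$, and let $\bar v=\E(\tilde v\mid\xi)$. We have just shown that $\bar v/v\to1$ uniformly as $N\to\infty$, and also as $t\to\infty$ for fixed $N$. Each atom of $\mu$ contributes at most $1/\max(t,\sqrt N)$ to $\tilde v(t)$. For $\eta\in(0,1)$, \eqref{bern} therefore gives
\[
\PP(|\tilde v(t)-\bar v(t)|>\eta v(t))\le2\exp\{-\eta^2\max(t,\sqrt N)v(t)/6\}.
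\]
Apply this at the points $s_i$ defined by $v(s_i)=(1+\eta)^{-i}$, $i\ge0$. Since $s_i\ge(1+\eta)^i$ for large $i$, \eqref{A} gives $V(s_i)/\log i\to\infty$. The bounds are thus summable in $i$, and their sum tends to zero with $N$ by dominated convergence. Both $\tilde v$ and $v$ are monotone and $\eta$ is arbitrary. So $\sup_t|\tilde v/v-1|\to0$ in probability and, by the Borel-Cantelli lemma, $\tilde v(t)\sim v(t)$ almost surely for each large fixed $N$. Finally, changing the mass at $\theta_*$ alters $\tilde v(t)$ by at most $C(\rho+|\mu|)e^{-ct}$, whereas $v(t)\ge c/(1+t)$. This proves the claim.

\medskip\noindent\emph{Step 4: one good time.} Let $U_k$ be $t_k$ times the mass of the atoms of $\mu$ unseen at time $t_k$, and let $V_k=V(t_k)$. We prove the following, uniformly over good $k$ and $\cF_{t_k}$-measurable real variables $\hat U$.
\begin{enumerate}
\item[(a)] For $x>0$, $\PP(|\hat U-U_k|>x\sqrt{V_k})\ge\PP(|Z|>x)-o(1)$.
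\item[(b)] Fix $\eta>0$ and $0<x<y<1$. For large $N$, every $G\in\cF_{t_k}$ with $\PP(G)\ge\eta$ satisfies
\[
\PP\big(G\cap\{|\hat U-U_k|>x\sqrt{2\kappa V_k}\}\big)\ge e^{-y^2\kappa}.
\]
\item[(c)] For $\gamma>0$, $\PP(U_k>(1+\gamma)\Phi_1(t_k))=o(e^{-\kappa})$.
\end{enumerate}

Write $t=t_k$. We first remove the information carried by the number of draws at $\theta_*$. Given everything else, this number is Poisson with mean $\beta=\max\{t(p_*+\rho)-t|\mu|,\,tp_*/2\}$. Let $S$ be the number of draws from $\mu$ up to time $t$, and define $\beta'$ by replacing $t|\mu|$ with $S$. Let $\QQ$ be the law of $\xi,\mu$ and the sample up to time $t$ obtained by using $\beta'$ in place of $\beta$. Note that $\beta'$ is a function of the other observations.

Put $\Delta=(\beta-\beta')^2/t$, which has the same law under $\PP$ and $\QQ$. Given $\mu$, the variable $S$ is Poisson with mean $t|\mu|$, so $\E\Delta\le\E|\mu|\to0$. The total variation distance between the two Poisson laws is at most $|\sqrt\beta-\sqrt{\beta'}|\le C\sqrt\Delta$. Hence the distance between $\PP$ and $\QQ$ tends to zero.

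For rare events we need a second comparison. For $\gamma>0$, \eqref{mass} gives $\PP(|\mu|>\gamma/8)=O(N^{-1/2})$. Then \eqref{bern}, applied to $S$, gives $\QQ(\Delta>\gamma\kappa)=O(e^{-2\kappa})$. On $\{\Delta\le\gamma\kappa\}$ and for fixed $q>1$, the conditional $q$-th moment of $d\QQ/d\PP$ is
\[
\exp\{\beta'^q\beta^{1-q}-q\beta'+(q-1)\beta\}\le e^{C_q\Delta}.
\]
By H\"older's inequality, every event $A$ satisfies
\[
\QQ(A)\le\PP(A)^{1-1/q}e^{C_q\gamma\kappa/q}+O(e^{-2\kappa}).
\]
We may take $q$ large and then $\gamma$ small. Since $\eta$ and $y\in(x,1)$ are arbitrary, it is enough to prove (a) and (b) under $\QQ$. The law of $U_k$ is unchanged, so the same is true of (c).

Work under $\QQ$ and condition on all $\xi_i$ with $i\ne k$. The estimates below are uniform in their values. Write $\xi=\xi_k$, $\Xi=\Xi_k$ and $\epsilon=tx_k\to0$. Let $\nu'$ be $\nu_\xi$ without its $k$-th added term, and set
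\[
\phi_r=\int e^{-tx}\frac{(tx)^r}{r!}\nu'(dx),\qquad a_r=e^{-\epsilon}\frac{\epsilon^{r-1}}{r!}.
\]
By \eqref{dust}, $\phi_1\sim\Phi_1(t)$ and $\phi_1+2\phi_2\sim V_k$, and the integral bound in \eqref{mom} holds with $\nu'$ in place of $\nu$. Also $\Xi=o(\phi_1)$.

Let $J_r$ be the number of atoms of $\mu$ seen exactly $r\ge1$ times. By the marking theorem, given $\xi$ the $J_r$ are independent Poisson variables with means $\phi_r+\xi a_r$. The masses of the unseen atoms form an independent Poisson process with intensity $e^{-tx}\nu_\xi(dx)$. Given $(J_r)$, the rest of the sample is independent of $\xi$ and of the unseen atoms. The posterior density of $\xi$ on $[0,\Xi]$ is therefore proportional to $e^{g}$, where
\[
g(u)=\sum_{r\ge1}\{J_r\log(\phi_r+ua_r)-ua_r\},\qquad-g''(u)=\sum_{r\ge1}\frac{J_ra_r^2}{(\phi_r+ua_r)^2}.
\]

We have $\nu'\ge\nu_0$ and $\phi_1\sim tm_0(t)$, and $-m_0'/m_0$ is nonincreasing. Hence $2\phi_2/\phi_1\ge(1-o(1))t\omega_k\ge\epsilon/3$. Jensen's inequality gives $r!\phi_r\ge\phi_1(\epsilon/3)^{r-1}$, so $a_r/\phi_r\le3^{r-1}/\phi_1$. It follows that
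\[
\E\sum_{r\ge2}\frac{J_ra_r^2}{\phi_r^2}\le\frac1{\phi_1}\sum_{r\ge2}\frac{(3\epsilon)^{r-1}+(\Xi/\phi_1)(9\epsilon)^{r-1}}{r!}=o(1/\phi_1).
\]
Since $J_1/\phi_1\to1$ in probability, $\sup_{[0,\Xi]}|\phi_1g''+1|\to0$ in probability. At the true value, $g'(\xi)$ has mean zero and variance at most $\sum_ra_r^2/\phi_r\le2/\phi_1$. The maximiser $\hat\xi$ of $g$ therefore satisfies $\hat\xi-\xi=O_P(\sqrt{\phi_1})$. Recall that $\xi$ is uniform and $\Xi\sim B\sqrt{\kappa\phi_1}$. We obtain an event $E$, determined by $(J_r)$ and the conditioning variables, with $\QQ(E)\to1$ and the following properties. On $E$, the point $\hat\xi$ is at distance at least $\sqrt{B\kappa\phi_1}$ from both endpoints, and
\begin{equation}\label{quad}
g(u)-g(\hat\xi)=-(1+o(1))\frac{(u-\hat\xi)^2}{2\phi_1},\qquad0\le u\le\Xi,
\end{equation}
where the $o(1)$ has a deterministic bound that is uniform in $u$.

Let $h=z/\sqrt{V_k}$ with $|z|\le C\sqrt\kappa$, so that $|h|\le C\zeta$. The exponential formula for Poisson processes and \eqref{mom} give
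\begin{align}
\log\E(e^{hU_k}\mid\xi,\cF_t)&=\int(e^{htx}-1)e^{-tx}\nu'(dx)+\xi a_1\frac{e^{h\epsilon}-1}\epsilon\notag\\
&=h(\phi_1+a_1\xi)+h^2\phi_2+O(|h|^3\sqrt B\,\phi_1+h^2\Xi).\label{lap}
\end{align}
The remainder is $o(z^2)$. With $z=\sqrt\kappa$ we have $h\Phi_1(t)/\kappa\ge c/(\zeta B^{1/4})\to\infty$, so Markov's inequality proves (c).

Now integrate over the posterior of $\xi$. The shift $|h|\phi_1=O(\sqrt{\kappa\phi_1})$ is negligible compared with the distance from $\hat\xi$ to the endpoints. Bounding \eqref{quad} above and below by Gaussian exponents, we get on $E$
\[
\log\E(e^{ha_1(\xi-\hat\xi)}\mid\cF_t)=(1+o(1))h^2\phi_1/2+o(1).
\]
Thus $Y=(U_k-\phi_1-a_1\hat\xi)/\sqrt{V_k}$ satisfies $\log\E(e^{zY}\mid\cF_t)=z^2/2+o(1+z^2)$ uniformly on $E$. Lemma \ref{ge} applies to every sequence of these conditional laws, and hence uniformly. It gives (a). Since $\QQ(G\cap E)\ge\eta/2$ for large $N$, it also gives the lower bound $(\eta/2)e^{-(x^2+o(1))\kappa}$ in (b).

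\medskip\noindent\emph{Step 5: all good times.} Return to $\PP$, and put $\hat U_k=t_k\hat M_{n(t_k)}$, with $\hat M_0=0$. We claim that for every $x\in(0,1)$,
\begin{equation}\label{window}
\PP\big(|\hat U_k-U_k|>x\sqrt{2\kappa V_k}\text{ for some good }k\big)\to1.
\end{equation}
The errors are not observable, so we first replace them by observable ones. Count the draws in $(t_k,t_{k+1}]$ that fall neither on an atom of $H$ nor on a type seen by time $t_k$. Let $\tilde U_k$ be this count divided by $B-1$. Given $P$ and $\cF_{t_k}$, the count is Poisson with mean $(B-1)U_k$. By (c) and \eqref{bern}, for every $\gamma>0$,
\begin{equation}\label{hold}
\PP(|\tilde U_k-U_k|>\gamma\sqrt{\kappa V_k})\le o(e^{-\kappa})+2e^{-(B-1)\gamma^2\kappa/6}=o(e^{-\kappa}).
\end{equation}

Take $x<x'<x''<y<1$, and let $A_k=\{|\hat U_k-\tilde U_k|>x'\sqrt{2\kappa V_k}\}\in\cF_{t_{k+1}}$. Let $G_k\in\cF_{t_k}$ be the event that no $A_i$ with good $i<k$ occurs. Suppose that, for some $\eta>0$ and arbitrarily large $N$, the probability that no $A_k$ occurs is at least $\eta$. Then (b), applied with $x''$, and \eqref{hold} give
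\[
\PP(G_k\cap A_k)\ge e^{-y^2\kappa}-o(e^{-\kappa})
\]
for every good $k$. These events are disjoint and there are $e^{(1-o(1))\kappa}$ of them, which is impossible. So some $A_k$ occurs with probability tending to one. Summing \eqref{hold} over the good $k$ now proves \eqref{window}.

\medskip\noindent\emph{Step 6: conclusion.} Fix $\gamma>0$. With probability tending to one, all of the following hold: $P\in\cC(P_0)$ and $d(P,P_1)<\gamma$; all atoms of $H$ are seen by time $N$; and, for all good $k$, $|n(t_k)-t_k|\le t_k^{2/3}$ and $U_k\le(1+\gamma)\Phi_1(t_k)$. On this event \eqref{smooth} yields
\[
\frac{L_{n(t_k)}}{\sigma_P(n(t_k))}=\frac{|\hat U_k-U_k|}{U_k\,\sigma_P(n(t_k))}\ge e^{-3\gamma}\frac{|\hat U_k-U_k|}{\sqrt{V_k}}.
\]
For small $\gamma$ and large $N$, \eqref{window} therefore shows that some $P$ within distance $\gamma$ of $P_1$ belongs to \eqref{O1}. Given a probability measure $P$, the index $n(t_k)$ is independent of $(X_i)$. So (a), at any one good $k$, gives the same conclusion for \eqref{O2}. Both sets are dense. \qed

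\subsection{Proof of Proposition \ref{cond}}

(i) By the Cauchy-Schwarz inequality, $4\Phi_2^2\le6\Phi_1\Phi_3$, so $V^2\le C\Phi_1(\Phi_1+\Phi_3)$. Hence
\[
\Phi_1^{-1/2}\le\sigma\le C(\Phi_1+\Phi_3)V^{-3/2},
\]
which proves the first assertion. Put $h_t=\sqrt{\kappa(t)/V(t)}$ and $\psi(\lambda)=(\lambda+\lambda^2)e^{-\lambda}$. Under \eqref{A}, we show that \eqref{B} is equivalent to each of
\begin{gather}
v((1-ch_t)t)\sim v(t)\quad\text{for all }c>0,\label{B1}\\
\sum_j\psi(tp_j)(e^{ch_ttp_j}-1)=o(V(t))\quad\text{for all }c>0.\label{B2}
\end{gather}
By \eqref{ids}, $tV'=V-6\Phi_3$, so \eqref{B} gives $t(V^{-1/2})'=o(\kappa(t)^{-1/2})$. Integrating over $[(1-ch_t)t,t]$ proves \eqref{B1}. The inequality $\sum_j\psi(tp_j)e^{htp_j}\le(1-h)^{-2}V((1-h)t)$ shows that \eqref{B1} implies \eqref{B2}. Finally, \eqref{B2} gives $h_t\Phi_3=o(V)$, which together with \eqref{A} is \eqref{B}. As $v$ is monotone, \eqref{B1} depends only on the tail class.

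(ii) In the first case $\Phi_3(t)\le C\Phi_1(t/2)=O(V(t))$. In the second, splitting the sum at $tp_j=3\log t$ gives $\Phi_3(t)\le V(t)\log t+o(1)$.

(iii) We may assume $\gamma>1$. Fix $b>3/(2-\gamma)$. For each $i\ge2$ take a block of $n_i=\lceil\exp(i^{b-1})\rceil$ atoms of mass $q_i=\exp(-i^b)$. Distribute the remaining mass proportionally to $\exp(-j^{1/(1+\gamma)})$, $j\ge1$. These last atoms contribute order $(\log t)^\gamma$ to both $\Phi_1$ and $V$.

Define $s_i$ by $n_ie^{-s_iq_i}=1/i$, so that $s_iq_i\sim i^{b-1}$ and $\log s_i\sim i^b$. On the interval $I_i=[s_i,s_i+1/q_i]$, the blocks other than the $i$-th contribute $o(1)$ to $V$. Thus $\Phi_1\asymp i^{\gamma b}$ and $V\asymp i^{2b-3}$ on $I_i$. Chebyshev's inequality gives $\PP(U(s_i)>2\Phi_1(s_i))=O(i^{-3})$, so almost surely $U(s_i)\le2\Phi_1(s_i)$ for large $i$.

The events that some atom of block $i$ is first seen during $I_i$ are independent and have probabilities of order $1/i$. So infinitely many occur. At such a draw, $\GT_n$ does not decrease and $1/M_n$ is multiplied by at least
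\[
1+\frac{s_iq_i}{2\Phi_1(s_i)}\ge1+c\sqrt i\,\sigma(s_i).
\]
Since $\sqrt i\,\sigma(s_i)\to0$, the loss just before or just after this draw is at least $c\sqrt i\,\sigma(s_i)$. The claim follows from $\kappa(s_i)\asymp\log i$ and \eqref{smooth}. \qed

\subsection{Proof of Theorem \ref{lil}}

Write $D(t)=\sum_jD_j(t)$, where $D_j(t)=\mathbf 1(Y_j(t)=1)-\lambda_j\mathbf 1(Y_j(t)=0)$ and $\lambda_j=tp_j$. The summands are independent and centred, with variance $\psi(\lambda_j)$ and $|D_j|\le1+\lambda_j$. Hence
\[
|\E e^{hD_j}-1-h^2\psi(\lambda_j)/2|\le h^2\psi(\lambda_j)(e^{|h|(1+\lambda_j)}-1).
\]
In particular $\sup_j|\E e^{hD_j}-1|=O(h^2)$ as $h\to0$. By \eqref{B2}, $\log\E e^{hD(t)}=(1+o(1))h^2V(t)/2$ uniformly for $|h|\le Ch_t$. Lemma \ref{ge} shows that $D(t)/\sqrt{V(t)}$ converges in law to $Z$, and that for $x>0$
\begin{equation}\label{md}
\PP\big(|D(t)|>x\sqrt{2\kappa(t)V(t)}\big)=(\log t)^{-x^2+o(1)}.
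\end{equation}

\emph{Upper bound.} Fix $\eta\in(0,1)$ and define $s_i$ by $s_i/v(s_i)=(1+\eta)^i$. Consecutive points satisfy the hypotheses of Lemma \ref{max}, and $V$ varies by at most a factor $1+\eta$ between them. Since $t\le t/v(t)\le t^2$ for large $t$, we have $\log s_i\asymp i$.

Apply Lemma \ref{max} at $s=s_i$, with $h=h_s/\sqrt\eta$ for the $W_l$ and $h=h_s$ for $\bar U(s)$. In both cases $R(s,h)=o(V(s))$ by \eqref{B2}. By Markov's inequality, outside an event of probability $O(e^{-2\kappa(s)})=O(i^{-2})$,
\[
W_1+W_2+W_3\le C\sqrt{\eta\kappa(s)V(s)},\qquad|\bar U(s)|\le C\sqrt{\kappa(s)V(s)},
\]
with $C$ independent of $\eta$. The probabilities \eqref{md} with $x=1+\eta$ are also summable along $(s_i)$. Apply the Borel-Cantelli lemma and let $\eta\downarrow0$. Almost surely,
\begin{equation}\label{up}
\limsup_t\frac{|D(t)|}{\sqrt{2\kappa(t)V(t)}}\le1,\qquad\frac{U(t)}{\Phi_1(t)}=1+O\big(\sigma(t)\sqrt{\kappa(t)}\big)\to1.
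\end{equation}

\emph{Lower bound.} We use the notation of Lemma \ref{good}. For good $k$, let $D'_k=\sum_jD'_{k,j}$ be the copy of $D(t_k-t_{k-1})$ computed from the draws in $(t_{k-1},t_k]$. The $D'_k$ are independent, and $V(t_k-t_{k-1})\ge(1-1/B)V(t_k)$. Fix $x<1$. By \eqref{md} and the count in Lemma \ref{good}, with probability tending to one some good $k$ has $|D_k'|>x\sqrt{2\kappa V(t_k)}$.

The difference $D(t_k)-D'_k$ is the sum over $j$ of the independent centred variables
\[
\mathbf 1(Y_j(t_k)=Y_j(t_{k-1}))\,D_j(t_{k-1})-\mathbf 1(Y_j(t_{k-1})\ge1)\,D'_{k,j}.
\]
With $\lambda_j=t_kp_j$, these are bounded by $2(1+\lambda_j)$ and have variance at most $CB^{-1}(\lambda_j+\lambda_j^3)e^{-(1-1/B)\lambda_j}$. For $|h|\le1/256$ and large $N$, \eqref{mom} therefore gives
\[
\log\E e^{h(D(t_k)-D'_k)}\le Ch^2V(t_k)/\sqrt B.
\]
For $\gamma>0$ take $h=\pm(3/\gamma)\sqrt{\kappa/V(t_k)}$. Then $|D(t_k)-D'_k|>\gamma\sqrt{\kappa V(t_k)}$ has probability $O(e^{-2\kappa})$, which may be summed over the good $k$. Thus, for every $x<1$, the probability that $|D(t)|>x\sqrt{2\kappa(t)V(t)}$ for some $t\ge N$ tends to one. The upper limit in \eqref{up} is therefore equal to $1$ almost surely.

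\emph{Return to the sample size.} Almost surely $t/n(t)-1=O(\sqrt{\kappa(t)/t})$. Also $t^{-1/2}=o(\sigma(t))$, because $\Phi_1(t)=o(t)$. Since $n(t)$ runs through all the integers, \eqref{depo}, \eqref{smooth} and \eqref{up} give \eqref{eq:lil}.

For the limit in law, note that the $n$-th draw occurs at a time $\tau_n=n+O_P(\sqrt n)$. By \eqref{smooth}, for every $\eta\in(0,1)$ and large $n$, Lemma \ref{max} applies to $[s,t]=[n-n^{2/3},n+n^{2/3}]$. Taking $h=(\eta V(s))^{-1/2}$ and then $\eta\downarrow0$ shows that $D(\tau_n)-D(s)=o_P(\sqrt{V(s)})$. The assertion follows from \eqref{depo} at $\tau_n$. \qed

\subsection{Proof of Theorem \ref{test}}

\emph{Sufficiency.} For $P\in\mathcal N_1(P_0)$ we have $m_{P_0}(2t)/2\le m_P(t)\le2m_{P_0}(t/2)$. So $P$ is also doubling and satisfies \eqref{I}. Under $P$, we have $V(s)+R(s,1/16)\le C\Phi_1(s/2)\le C\Phi_1(s)$ for large $s$. For small $\gamma>0$, Lemma \ref{max} with $t=2s$, $\eta=1$ and $h=c\gamma$ gives
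\[
\PP\Big(\sup_{s\le u\le2s}\big(|\bar K(u)|+|\bar U(u)|\big)>\gamma\Phi_1(s)\Big)\le Ce^{-c\gamma^2\Phi_1(s)}.
\]
Since $\Phi_1\asymp\Phi_1(s)$ on $[s,2s]$, \eqref{I} makes these bounds summable along $s=2^i$. Hence $K(t)\sim U(t)$ almost surely, and \eqref{depo} gives strong consistency.

\medskip\noindent\emph{Necessity.} We use a change of measure on disjoint events, an idea familiar from lower bounds in sequential testing (Farrell \cite{Far}). Here $p_j,m,\Phi_1$ refer to $P_0$. Suppose that the integral in \eqref{I} diverges for some $\epsilon$, and that $\hat M_n$ is strongly consistent on $\mathcal N_\delta(P_0)$. Decrease $\delta$ so that $\delta\le1/20$ and $e^4\delta^2\le\epsilon/2$, and put $\eta=\delta/30$.

For $a\in[1,1+\delta]^{\mathbb N}$ let $\mu_a=\sum_ja_jp_j\delta_{\theta_j}$ and $P_a=\mu_a/|\mu_a|\in\mathcal N_\delta(P_0)$. The sets
\[
F_N=\{a:\ P_a^\infty(L(\hat M_n,M_n)\le\eta\text{ for all }n\ge N)\ge1/2\}
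\]
cover the cube, and they are closed in the product topology by Lemma \ref{top}. By Baire's theorem, some $F_N$ contains all $a$ with certain finitely many prescribed coordinates. Let $\mu_*$ correspond to these coordinates, with all the others equal to $1$. For small $y>0$, obtain $\mu_y$ from $\mu_*$ by setting $a_j=1+\delta$ whenever $p_j\le y$. Let $\PP_*$ and $\PP_y$ be the laws of the Poisson samples from these two measures. The Cauchy-Schwarz inequality and the second moment of the likelihood ratio give
\begin{equation}\label{cs}
\PP_*(A)\ge\PP_y(A)^2\exp\Big(-\delta^2t\sum_{p_j\le y}p_j\Big),\qquad A\in\cF_t.
\end{equation}

Let $M^*(t)$ be the missing mass at time $t$ computed under $\mu_*/|\mu_*|$, and let $f_y(t)$ be the fraction of it carried by atoms with $p_j\le y$. The missing mass under $\mu_y/|\mu_y|$ is $(|\mu_*|/|\mu_y|)(1+\delta f_y(t))M^*(t)$, and $|\mu_*|/|\mu_y|\uparrow1$ as $y\downarrow0$. Put
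\[
A(t)=\{n(t)\ge N,\ \hat M_{n(t)}>(1+3\eta)M^*(t)\}.
\]
For small $y$, the choice of $F_N$ gives an event of $\PP_y$-probability at least $1/2$ on which, for all $t$,
\begin{equation}\label{alt}
A(t)\text{ holds if }n(t)\ge N\text{ and }f_y(t)\ge1/3,\qquad A(t)\text{ fails if }f_y(t)\le1/30.
\end{equation}

Suppose first that $\Phi_1$ is bounded along a sequence $s_k\to\infty$, and take $y=1/s_k$. For $T>1$, the expected number of atoms with $p_j>y$ unseen at time $Ts_k$ is at most $e^{1-T}\Phi_1(s_k)$. This is below $1/10$ for a large fixed $T$, so $\PP_y(A(Ts_k))\ge1/3$ for large $k$. Since $s_k\sum_{p_j\le y}p_j\le e\Phi_1(s_k)$, \eqref{cs} keeps $\PP_*(A(Ts_k))$ away from zero. This contradicts consistency.

Suppose now that $\Phi_1\to\infty$. Let $\mathcal S=\{t\ge1:-tm'(t)/m(t)\le2\}$. Off $\mathcal S$ the function $t\Phi_1(t)$ decreases, so $\mathcal S$ is unbounded. Let $s_k$ be the least point of $\mathcal S\cap\{2^{-k-1}<m\le2^{-k}\}$ whenever this set is nonempty. Given $t\ge1$, choose $k$ so that this set contains the first point of $\mathcal S\cap[t,\infty)$. If $s_k\le t$, then $m(t)\ge m(s_k)/2$. Otherwise $[t,s_k)$ misses $\mathcal S$. In both cases
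\[
\Phi_1(t)\ge\tfrac12\Phi_1(s_k)e^{|\log(t/s_k)|}.
\]
The integral in \eqref{I} is thus at most $C\sum_ke^{-\epsilon\Phi_1(s_k)/2}$, so this series diverges. Restricting $k$ to a suitable residue class and relabelling, we keep the divergence and obtain $m(s_k)\le e^{-4}m(s_{k-1})/90$.

Take $y=4/s_k$. Since $s_k\in\mathcal S$, Markov's inequality shows that the atoms with $p_j\le y$ contribute at least half of $m(s_k)$. When sampling from any $\mu_a$, their unseen $\mu_*$-mass at time $s_k$ has mean at least $e^{-4\delta}m(s_k)/2>0.4\,m(s_k)$. The total unseen $\mu_*$-mass has mean at most $1.05\,m(s_k)$. Both variances are at most $C|m'(s_k)|=o(m(s_k)^2)$. Hence, with $\PP_y$-probability tending to one, $f_y(s_k)\ge1/3$ and, by the same estimate at $s_{k-1}$, the unseen $\mu_*$-mass at time $s_{k-1}$ exceeds $m(s_{k-1})/3$. As $\sum_{p_j\le y}p_j\le e^4m(s_k)$, the latter implies $f_y(t)\le1/30$ for all $t\le s_{k-1}$.

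By \eqref{alt}, the event $E_k=A(s_k)\setminus\bigcup_{i<k}A(s_i)$ has $\PP_y$-probability at least $1/3$ for large $k$. By \eqref{cs}, $\PP_*(E_k)\ge e^{-\epsilon\Phi_1(s_k)/2}/9$. The $E_k$ are disjoint and these bounds are not summable, a contradiction. \qed

\section{Appendix}

\begin{lemma}\label{top}
The space $(\cC(P_0),d)$ is complete. The probability in \eqref{O1}, the expectations in \eqref{O2}, and $P^\infty(L(\hat M_n,M_n)>\eta\text{ for some }n\ge N)$ are lower semicontinuous functions of $P\in\mathcal P$ for $\|\cdot\|_1$.
\end{lemma}
\begin{proof}
For fixed $t$, each $\Phi_r(t)$, $r\ge1$, is a sum of Lipschitz functions of the masses, so it is continuous for $\|\cdot\|_1$. A $d$-Cauchy sequence $(P_i)$ converges in $\|\cdot\|_1$ to a discrete probability $P$. Then $\log(V_{P_i}/V_{P_0})$ converges uniformly to $\log(V_P/V_{P_0})$, so $V_P\sim V_{P_0}$. The support of $P$ is infinite, since $V$ decays exponentially exactly when the support is finite. This proves completeness.

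For a fixed $\mathbf x\in[0,1]^n$, the quantities $P^n\{\mathbf x\}$, $M_n(P,\mathbf x)>0$ and $\sigma_P(n)$ are continuous in $P$. With a finite horizon, each of the stated functions is therefore a sum over $\mathbf x$ of nonnegative lower semicontinuous functions. Taking the supremum over the horizon preserves lower semicontinuity.
\end{proof}

\begin{lemma}\label{ge}
Let $\kappa_N\to\infty$. Suppose that, for every $C$, $\log\E e^{zY_N}=z^2/2+o(1+z^2)$ uniformly for $|z|\le C\sqrt{\kappa_N}$. Then $Y_N$ converges in law to $Z$, and $\PP(\pm Y_N>x\sqrt{2\kappa_N})=e^{-(x^2+o(1))\kappa_N}$ for $x>0$. Moreover,
\[
\inf_u\PP(|Y_N-u|>x)\to\PP(|Z|>x),\qquad\inf_u\PP(|Y_N-u|>x\sqrt{2\kappa_N})\ge e^{-(x^2+o(1))\kappa_N}.
\]
\end{lemma}
\begin{proof}
Convergence of the Laplace transforms gives convergence in law, and hence uniform convergence of the distribution functions. The first infimum follows because $\PP(|Z-u|>x)$ is least at $u=0$. By the G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ}, $Y_N/\sqrt{\kappa_N}$ satisfies a large deviation principle with speed $\kappa_N$ and rate function $u^2/2$. This gives the two tail estimates. For every $u$, the event $\{|Y_N-u|>x\sqrt{2\kappa_N}\}$ contains one of the two tails.
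\end{proof}

\begin{lemma}\label{max}
Let $0<\eta\le1$, $s<t\le(1+\eta)s$ and $v(t)\ge(1-\eta)v(s)$. Put $R(s,h)=\sum_j(sp_j)^2e^{-sp_j}(e^{4hsp_j}-1)$. There are variables $W_1,W_2,W_3\ge0$ such that
\[
\sup_{s\le u\le t}\big(|\bar K(u)-\bar K(s)|+|\bar U(u)-\bar U(s)|\big)\le W_1+W_2+W_3+\eta|\bar U(s)|.
\]
For $0\le h\le1/16$ and an absolute constant $C$,
\[
\E e^{hW_l}\le4e^{Ch^2(\eta V(s)+R(s,h))},\qquad\max\big\{\E e^{h|\bar K(s)|},\,\E e^{h|\bar U(s)|}\big\}\le2e^{h^2(V(s)+R(s,h))}.
\]
\end{lemma}
\begin{proof}
For independent times $T_j$ and weights $c_j\ge0$, put $q_j=\PP(s<T_j\le t)$ and
\[
W=\sup_{s\le u\le t}\Big|\sum_jc_j\big\{\mathbf 1(s<T_j\le u)-\PP(s<T_j\le u)\big\}\Big|.
\]
Let $W_1$ and $W_2$ correspond to the first and second arrival times of the types, with $c_j=1$. Let $W_3$ correspond to the first arrival times, with $c_j=tp_j$. The pathwise bound follows from the definitions of $K$ and $U$.

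Symmetrise with independent signs $\varepsilon_j$. Given the $T_j$, the symmetrised supremum is a maximum of partial sums, so L\'evy's inequality applies (see Ledoux and Talagrand \cite[Lemma 6.3 and Proposition 2.3]{LT}). We obtain
\[
\E e^{hW}\le4\,\E\cosh\Big(2h\sum_j\varepsilon_jc_j\mathbf 1(s<T_j\le t)\Big)\le4\exp\Big(2h^2\sum_jq_jc_j^2e^{2hc_j}\Big).
\]
For $W_1$ and $W_2$, $\sum_jq_j\le\int_s^tv(u)du\le\eta V(s)$. For $W_3$, \eqref{ids} gives $\sum_jq_jc_j^2=t^2\int_s^t|v'(u)|u^{-1}du\le4\eta V(s)$, and the factors $e^{2hc_j}$ add at most $4R(s,h)$. The remaining bounds follow from independence and the inequality $\log\E e^{u(I-q)}\le qu^2e^{|u|}/2$ for an indicator $I$ of mean $q$.
\end{proof}

\end{document}
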